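\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,tabularx}
\usepackage[round]{natbib}

\renewcommand{\P}{\mathrm P}
\newcommand{\Q}{\mathrm Q}
\newcommand{\E}{\mathrm E}
\newcommand{\bG}{\mathbb G}
\newcommand{\bR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\BL}{\mathrm{BL}_1}
\newcommand{\Var}{\operatorname{Var}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{Short proofs for generative bootstrap processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Han characterized conditional weak convergence of the generative
bootstrap process by finite-dimensional convergence and asymptotic
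equicontinuity, and derived a Gin\'e--Zinn-type theorem under measure
domination. We give short proofs of both results. The first follows from three
inequalities for a truncated modulus of continuity and an elementary property
of the support of the Brownian bridge. The second follows from an identity that
writes a symmetrized empirical process under a dominated law as a finite signed
sum of empirical processes under the dominating law. No maximal or
concentration inequality is used, and the Gin\'e--Zinn-type theorem no longer
needs a bounded envelope.
\end{abstract}

\section{Introduction}

A bootstrap method estimates a sampling distribution by drawing new data from
an estimate $\Q_n$ of the unknown law $\P$. \citet{efron1979} took $\Q_n$ to be
the empirical measure. For that choice, \citet{gine1990} proved that the
bootstrap process indexed by a class $\cF$ is consistent in probability exactly
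when $\cF$ is $\P$-Donsker. \citet{praestgaard1993} treated exchangeable
weights. Sampling from laws that vary with $n$ is covered by the uniform
Donsker theory of \citet{gine1991} and \citet{sheehy1992}.

\citet{tran2026} proposed taking $\Q_n$ to be the output law of a fitted
generative model. The process-level theory of this method is due to
\citet{lin2026}, hereafter LH. Let $\cO$ be the $\sigma$-field generated by the
data and the training randomness. Given $\cO$, draw
$\tilde Z_1,\ldots,\tilde Z_n$ independently from $\Q_n$, and set
\[
\tilde\bG_n[f]:=\frac1{\sqrt n}\sum_{i=1}^n\big\{f(\tilde Z_i)-\Q_nf\big\},
\qquad f\in\cF .
\]
The question is when this \emph{generative bootstrap process} converges weakly
to the $\P$-Brownian bridge $\bG_\P$, conditionally on $\cO$. LH give a
necessary and sufficient condition in their Theorem~2.1. When $\Q_n$ is
consistent and comparable to $\P$, they turn it into an equivalence with the
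Donsker property (their Theorems~2.3 and~2.5 and Corollaries~2.4 and~2.6).

This paper reproves all five statements with one quantity, the mean of the
modulus of continuity truncated at $2$. This quantity measures equicontinuity,
comes from a bounded Lipschitz test function, and bounds the error of
finite-dimensional approximation. These facts give the characterization. A
simple coupling shows that it can also be compared under two laws
$\mu\le k\nu$, which gives both directions of the Donsker equivalence. The
proof of the characterization cites no result on weak convergence or on
Gaussian sample paths. The remaining proofs cite only the textbook facts in
Appendix~\ref{app:aux}. We do not revisit the covariance criteria, the uniform
entropy criterion, or the model-specific verifications of LH.

Section~\ref{sec:main} states the results. Section~\ref{sec:disc} gives an
application and compares the arguments with earlier ones. The proofs are in
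Appendix~\ref{app:proofs}.

\paragraph*{Notation.}
We write $a\wedge b:=\min\{a,b\}$ and $\mu f:=\int f\,\mathrm d\mu$. The
relation $\mu\le k\nu$ means that $\mu(A)\le k\nu(A)$ for all Borel sets $A$.
The space $\ell^\infty(\cF)$ carries the norm
$\|x\|_\cF:=\sup_{f\in\cF}|x[f]|$, and $\bR^d$ carries the maximum norm. For a
metric space $\mathbb D$, the class $\BL(\mathbb D)$ consists of the
$1$-Lipschitz functions from $\mathbb D$ to $[-1,1]$. Probability on $\cO$ is
denoted by $\P_\cO$.

\paragraph*{A note on measurability.}
We adopt the convention of LH: the suprema, conditional expectations and
conditional probabilities that occur are assumed to be measurable.

\section{Main theory}\label{sec:main}

Let $\P$ be a Borel probability measure on $\bR^p$, and let $\Q_n$ be
$\cO$-measurable random Borel probability measures on $\bR^p$. Let
$\cF\subseteq L^2(\P)$ be a class of measurable functions. The bridge $\bG_\P$
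is the centered Gaussian process with covariance $\P[fg]-\P f\,\P g$. Thus
$\bG_\P[f]-\bG_\P[g]$ has standard deviation
\[
\rho_\P(f,g):=\{\Var_\P(f-g)\}^{1/2}.
\]
For i.i.d.\ $X_1,\ldots,X_n$ with law $\mu$, write
$\bG_n^\mu[a]:=n^{-1/2}\sum_{i=1}^n\{a(X_i)-\mu a\}$. Given $\cO$, the process
$\tilde\bG_n$ is distributed as $\bG_n^{\Q_n}$.

As in LH, we assume throughout that $\bG_\P$ is a tight Borel random element of
$\ell^\infty(\cF)$, and that $\tilde\bG_n$ is well defined with values in
$\ell^\infty(\cF)$. When the Donsker property is discussed, $\bG_n^\P$ is also
taken to have bounded paths, as the definition of that property requires. A
bounded envelope makes both path conditions automatic, but we never assume one.

\subsection{Characterization of conditional weak convergence}\label{sec:char}

For $x\in\ell^\infty(\cF)$, a number $\delta>0$ and a finite list
$S=(f_1,\ldots,f_d)$ in $\cF$, put
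\[
\omega_\delta(x):=\sup_{\rho_\P(f,g)<\delta}|x[f]-x[g]|,
\qquad x_S:=(x[f_1],\ldots,x[f_d]).
\]
For a random element $X$ of $\ell^\infty(\cF)$, define
\begin{align*}
\beta(X)&:=\sup_{h\in\BL(\ell^\infty(\cF))}\big|\E h(X)-\E h(\bG_\P)\big|,\\
\beta_S(X)&:=\sup_{h\in\BL(\bR^d)}\big|\E h(X_S)-\E h((\bG_\P)_S)\big|,\\
w_\delta(X)&:=\E\big[2\wedge\omega_\delta(X)\big].
\end{align*}
When $X=\tilde\bG_n$, expectations involving $X$ are conditional on $\cO$, so
these three quantities are random. Conditional weak convergence means that
\begin{equation}\label{eq:CWC}
\beta(\tilde\bG_n)=o_{\P_\cO}(1).
\end{equation}

\begin{theorem}[Characterization; LH, Theorem~2.1]\label{thm:char}
The convergence \eqref{eq:CWC} is equivalent to the following pair of
conditions.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For every finite list $S$ in $\cF$,
\begin{equation}\label{eq:FD}
\beta_S(\tilde\bG_n)=o_{\P_\cO}(1).
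\end{equation}
\item For all $\epsilon,\eta>0$,
\begin{equation}\label{eq:CAE}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}
\P_\cO\Big\{\Pr\big(\omega_\delta(\tilde\bG_n)>\epsilon\mid\cO\big)>\eta\Big\}=0 .
\end{equation}
\end{enumerate}
\end{theorem}

The theorem is read off from two lemmas. Call a finite list $S$ a
\emph{$\delta$-net} if every $f\in\cF$ has $\rho_\P(f,g)<\delta$ for some $g$
in $S$.

\begin{lemma}[Regularity of the bridge]\label{lem:bridge}
A $\delta$-net exists for every $\delta>0$, and $w_\delta(\bG_\P)\to0$ as
$\delta\downarrow0$.
\end{lemma}

\begin{lemma}[Three inequalities]\label{lem:three}
For every random element $X$ of $\ell^\infty(\cF)$ and every $\delta>0$,
\begin{alignat}{2}
\beta_S(X)&\le\beta(X)&\qquad&\text{for every finite list }S,\label{eq:a}\\
w_\delta(X)&\le w_\delta(\bG_\P)+2\beta(X),&&\label{eq:b}\\
\beta(X)&\le\beta_S(X)+w_\delta(X)+w_\delta(\bG_\P)&&\text{for every $\delta$-net }S.\label{eq:c}
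\end{alignat}
\end{lemma}

\subsection{Sufficient conditions under measure domination}\label{sec:suff}

The next lemma compares empirical processes under two laws at the same sample
size. It needs no envelope.

\begin{lemma}[Comparison by splitting]\label{lem:split}
Let $k\ge2$ be an integer, let $\mu\le k\nu$ be probability measures, and let
$\cA\subseteq L^1(\nu)$. Then, for every $n$,
\begin{align}
\E\|\bG_n^\mu\|_\cA&\le 2k\,\E\|\bG_n^\nu\|_\cA,\label{eq:mean}\\
\E\big[2\wedge\|\bG_n^\mu\|_\cA\big]
&\le 2k\,\E\big[2\wedge\|\bG_n^\nu\|_\cA\big]
+\sup_{a\in\cA}\{\Var_\mu(a)\}^{1/2}.\label{eq:trunc}
\end{align}
\end{lemma}

We apply it to $\cF_\delta:=\{f-g:f,g\in\cF,\ \rho_\P(f,g)<\delta\}$, for which
$\|\bG_n^\mu\|_{\cF_\delta}=\omega_\delta(\bG_n^\mu)$. For a deterministic
probability measure $\nu$, we say that $\Q_n$ is \emph{dominated by $\nu$ in
probability} if
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\P_\cO(\Q_n\nleq k\nu)=0 .
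\]

\begin{theorem}[Domination implies equicontinuity]\label{thm:dom}
Each of the following implies \eqref{eq:CAE}.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\Q_n$ is dominated in probability by some $\nu$ with
$\cF\subseteq L^1(\nu)$ and
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\E\|\bG_n^\nu\|_{\cF_\delta}=0 .
\]
\item $\Q_n$ is dominated by $\P$ in probability, and $\cF$ is $\P$-Donsker.
\end{enumerate}
\end{theorem}

For classes with a bounded envelope, these are Theorem~2.3 and Corollary~2.4 of
LH. Domination also takes care of the finite-dimensional condition. Following
LH, we call $\Q_n$ \emph{weakly consistent} if $\Q_nv-\P v=o_{\P_\cO}(1)$ for
every bounded continuous $v$.

\begin{proposition}[Finite-dimensional convergence]\label{prop:fd}
If $\Q_n$ is weakly consistent and dominated by $\P$ in probability, then
\eqref{eq:FD} holds for every $S$.
\end{proposition}

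\subsection{Equivalence with the Donsker property}\label{sec:donsker}

Exchanging the roles of $\P$ and $\Q_n$ in Lemma~\ref{lem:split} gives the
converse direction.

\begin{theorem}[Equicontinuity implies the Donsker property]\label{thm:rev}
Suppose that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\P_\cO(\P\le D\Q_n)>0\qquad\text{for some }D<\infty .
\end{equation}
Then \eqref{eq:CAE} implies that $\cF$ is $\P$-Donsker.
\end{theorem}

\begin{corollary}[Gin\'e--Zinn-type characterization]\label{cor:GZ}
Let $\Q_n$ be weakly consistent and dominated by $\P$ in probability, and
assume \eqref{eq:lower}. Then \eqref{eq:CWC} holds if and only if $\cF$ is
$\P$-Donsker.
\end{corollary}

These are Theorem~2.5 and Corollary~2.6 of LH, with the bounded envelope
removed.

\section{Application and discussion}\label{sec:disc}

\subsection{Triangular normalizing flows}

For the triangular flows in their Section~3.1, LH verify that $\Q_n\le C\P$ for
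a fixed $C$ and all large $n$, and that
$D_{\rm KL}(\P\|\Q_n)=o_{\P_\cO}(1)$. The latter gives weak consistency by
Pinsker's inequality. Given these two facts, Theorem~\ref{thm:char},
Theorem~\ref{thm:dom}(ii) and Proposition~\ref{prop:fd} extend their
Theorem~3.1 to $\P$-Donsker classes with unbounded envelopes.

\subsection{Review of earlier arguments}

Approximation by a finite net is the classical way to prove results such as
Theorem~\ref{thm:char}; see \citet[Sections~1.5 and~2.9]{vdvw1996}. LH use it,
together with the Lipschitz property of $\omega_\delta$, and
Lemma~\ref{lem:three} is a condensed form of that part of their argument. The
nontrivial input to their proof is the content of Lemma~\ref{lem:bridge}, which
they quote from \citet[Example~1.5.10]{vdvw1996}. There it is derived from the
general theory of tightness in $\ell^\infty$. We prove it from the definition
of tightness. The main observation is that every point in the support of
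$\bG_\P$ is uniformly $\rho_\P$-continuous, by a single application of Markov's
inequality. \citet{bucher2019} offer another approach to conditional limits,
through unconditional convergence with two bootstrap replicates. That approach
still needs the unconditional theory.

The larger saving is in the results on domination, as Table~\ref{tab} shows. LH
compare untruncated means. They must therefore pass from probabilities to
means, and their rejection sampler produces a random sample size that has to be
controlled. Both steps use the bounded envelope. Inequality \eqref{eq:trunc}
avoids both, because it compares truncated means at a fixed sample size.

\begin{table}[t]
\centering\small
\caption{Tools used at each step.}\label{tab}
\vspace{4pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{>{\raggedright\arraybackslash}p{0.22\textwidth}|>{\raggedright\arraybackslash}X|>{\raggedright\arraybackslash}p{0.26\textwidth}}
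\hline
Step & LH & This paper\\
\hline
Paths of $\bG_\P$ & Example~1.5.10 of \citet{vdvw1996} & Direct argument on the support\\
Comparing two laws & Rejection sampling, Rademacher symmetrization, L\'evy's
inequality, contraction principle, Chernoff bound & Identity \eqref{eq:identity}\\
Donsker property to mean modulus & Corollary~2.3.12 of \citet{vdvw1996} & Not needed\\
Equicontinuity to mean modulus & McDiarmid's inequality & Not needed\\
\hline
\end{tabularx}
\end{table}

The ingredients of Lemma~\ref{lem:split} are borrowed. Writing a dominating law
as a mixture is the splitting device of Markov chain theory
\citep{nummelin1978}. Cutting a sum into $k$ identically distributed pieces by
random labels comes from the domination theory for symmetric random vectors
\citep[Chapter~3]{kwapien1992}; see also \citet{bednorz2020}. Removing an
independent copy at the cost of a variance term is the usual symmetrization
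argument \citep[Section~2.3]{vdvw1996}. Here they are combined so that the two
copies share their remainder variables, which then cancel exactly.

\appendix

\section{Proofs of the main results}\label{app:proofs}

\subsection{Proofs of the results in Section~\ref{sec:char}}

\subsubsection{Proof of Lemma~\ref{lem:bridge}}

\begin{proof}
Write $G:=\bG_\P$. Call $x\in\ell^\infty(\cF)$ a support point if every open
ball around $x$ has positive probability under the law of $G$. By tightness,
$G$ lies almost surely in a separable set. The points of that set which are not
support points are covered by countably many null balls. Hence $G$ is almost
surely a support point.

Let $x$ be a support point, let $\epsilon>0$, and put
$q:=\Pr(\|G-x\|_\cF<\epsilon)>0$. On this event
$|G[f]-G[g]|\ge|x[f]-x[g]|-2\epsilon$, so
\[
q\big(|x[f]-x[g]|-2\epsilon\big)\le\E|G[f]-G[g]|\le\rho_\P(f,g).
\]
Thus $\omega_\delta(x)\le2\epsilon+\delta/q$. Since $\epsilon$ is arbitrary,
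$\omega_\delta(x)\to0$ as $\delta\downarrow0$. Bounded convergence gives
$w_\delta(G)\to0$.

For the net, fix $\epsilon>0$. By tightness, finitely many balls of radius
$\epsilon$, centered at $x_1,\ldots,x_m$, contain $G$ with probability at least
$1/2$. The vectors $(x_1[f],\ldots,x_m[f])$, $f\in\cF$, form a bounded subset
of $\bR^m$. So there is a finite list $S$ such that every $f$ has some $g$ in
$S$ with $\max_j|x_j[f]-x_j[g]|\le\epsilon$. For such a pair,
$|G[f]-G[g]|\le3\epsilon$ with probability at least $1/2$. If
$r:=\rho_\P(f,g)>0$, the normal density of $G[f]-G[g]$ is at most $1/(2r)$.
Hence $1/2\le3\epsilon/r$, that is, $r\le6\epsilon$. Take $\epsilon=\delta/7$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:three}}

\begin{proof}
The map $x\mapsto x_S$ is $1$-Lipschitz, which gives \eqref{eq:a}. Since
$|\omega_\delta(x)-\omega_\delta(y)|\le2\|x-y\|_\cF$, the function
$\frac12(2\wedge\omega_\delta)$ belongs to $\BL(\ell^\infty(\cF))$, which gives
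\eqref{eq:b}.

For \eqref{eq:c}, let $\pi$ send each $f$ to a member of $S$ with
$\rho_\P(f,\pi f)<\delta$, and let $h\in\BL(\ell^\infty(\cF))$. Then
$|h(x)-h(x\circ\pi)|\le2\wedge\omega_\delta(x)$. Also $h(x\circ\pi)$ is a
$\BL(\bR^d)$ function of $x_S$. Replacing $h(x)$ by $h(x\circ\pi)$ for $x=X$
and $x=\bG_\P$ therefore changes $\E h(X)-\E h(\bG_\P)$ by at most
$w_\delta(X)+w_\delta(\bG_\P)$, and leaves a difference of at most $\beta_S(X)$
in absolute value.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:char}}

\begin{proof}
For $0<\epsilon\le2$ and
$q:=\Pr(\omega_\delta(\tilde\bG_n)>\epsilon\mid\cO)$, we have
$\epsilon q\le w_\delta(\tilde\bG_n)\le\epsilon+2q$. So condition~(ii) is
equivalent to
\begin{equation}\label{eq:CAE2}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}
\P_\cO\big\{w_\delta(\tilde\bG_n)>\epsilon\big\}=0
\qquad\text{for every }\epsilon>0 .
\end{equation}
Fix $\epsilon>0$. By Lemma~\ref{lem:bridge}, every small enough $\delta$
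satisfies $w_\delta(\bG_\P)\le\epsilon$ and has a $\delta$-net $S$.
Inequalities \eqref{eq:b} and \eqref{eq:c}, applied conditionally on $\cO$, give
\begin{align*}
\P_\cO\{w_\delta(\tilde\bG_n)>3\epsilon\}
&\le\P_\cO\{\beta(\tilde\bG_n)>\epsilon\},\\
\P_\cO\{\beta(\tilde\bG_n)>3\epsilon\}
&\le\P_\cO\{\beta_S(\tilde\bG_n)>\epsilon\}
+\P_\cO\{w_\delta(\tilde\bG_n)>\epsilon\}.
\end{align*}
Let $n\to\infty$ and then $\delta\downarrow0$. The first line and \eqref{eq:a}
show that \eqref{eq:CWC} implies (i) and (ii). The second line shows the
converse.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:suff}}

\subsubsection{Proof of Lemma~\ref{lem:split}}

\begin{proof}
Since $\mu\le k\nu$, the measure $\kappa:=(k\nu-\mu)/(k-1)$ is a probability
measure, and $\nu=\frac1k\mu+(1-\frac1k)\kappa$. For $i\le n$, take
$Y_i,Y_i'\sim\mu$, $W_i\sim\kappa$, and $L_i$ uniform on $\{1,\ldots,k\}$, all
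independent. For $j\le k$, set
\[
(X_{ij},X_{ij}'):=
\begin{cases}(Y_i,Y_i')&\text{if }L_i=j,\\ (W_i,W_i)&\text{otherwise.}\end{cases}
\]
For each $j$, both $(X_{ij})_{i\le n}$ and $(X'_{ij})_{i\le n}$ are i.i.d.\
samples from $\nu$. Let $H_j,H_j'$ be their empirical processes, each
distributed as $\bG_n^\nu$. Let $H,H'$ be the empirical processes of $(Y_i)$
and $(Y_i')$, which are independent copies of $\bG_n^\mu$. In the sum
$\sum_j\{a(X_{ij})-a(X_{ij}')\}$ only the term $j=L_i$ can be nonzero, and it
equals $a(Y_i)-a(Y_i')$. The centering constants cancel in each difference, so
\begin{equation}\label{eq:identity}
H-H'=\sum_{j=1}^k(H_j-H_j').
\end{equation}

Let $\E'$ denote integration over everything except $(Y_i)_{i\le n}$. For
$a\in\cA$, we have $\E'H'[a]=0$ and $\E'|H'[a]|\le\{\Var_\mu(a)\}^{1/2}$. By
\eqref{eq:identity} and the subadditivity of $t\mapsto2\wedge t$,
\begin{align*}
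|H[a]|=\big|\E'(H-H')[a]\big|
&\le\E'\sum_{j=1}^k\big(\|H_j\|_\cA+\|H_j'\|_\cA\big),\\
2\wedge|H[a]|
&\le\E'\sum_{j=1}^k\big(2\wedge\|H_j\|_\cA+2\wedge\|H_j'\|_\cA\big)
+\{\Var_\mu(a)\}^{1/2}.
\end{align*}
Take the supremum over $a$ and then integrate over $(Y_i)_{i\le n}$. This gives
\eqref{eq:mean} and \eqref{eq:trunc}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:dom}}

\begin{proof}
Fix an integer $k\ge2$, and set $\nu:=\P$ in case~(ii). On the event
$\{\Q_n\le k\nu\}$ we apply Lemma~\ref{lem:split} with $\mu=\Q_n$ and
$\cA=\cF_\delta$. In case~(i), \eqref{eq:mean} gives
\[
w_\delta(\tilde\bG_n)\le2k\,\E\|\bG_n^\nu\|_{\cF_\delta}.
\]
In case~(ii), every $a\in\cF_\delta$ satisfies
$\Var_{\Q_n}(a)\le\Q_n[(a-\P a)^2]\le k\delta^2$. So \eqref{eq:trunc} and
\eqref{eq:b} give
\[
w_\delta(\tilde\bG_n)\le2k\big\{w_\delta(\bG_\P)+2\beta(\bG_n^\P)\big\}+\sqrt k\,\delta ,
\]
and $\beta(\bG_n^\P)\to0$ by the Donsker property and Lemma~\ref{lem:BL}.

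In both cases the bound is deterministic and vanishes as $n\to\infty$ and then
$\delta\downarrow0$; case~(ii) uses Lemma~\ref{lem:bridge}. The double limit in
\eqref{eq:CAE2} is therefore at most $\limsup_n\P_\cO(\Q_n\nleq k\nu)$. Let
$k\to\infty$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:fd}}

\begin{proof}
Fix $S=(f_1,\ldots,f_d)$, an integer $k\ge2$ and $\epsilon>0$. Put
$\mathbf f:=(f_1,\ldots,f_d)$, and let $\Sigma(\mu)$ be its covariance matrix
under $\mu$. We claim that there is an $m$ such that
\begin{equation}\label{eq:claim}
n\ge m,\quad\mu\le k\P,\quad\|\Sigma(\mu)-\Sigma(\P)\|\le1/m
\quad\Longrightarrow\quad\beta_S(\bG_n^\mu)\le\epsilon .
\end{equation}
If not, choose a counterexample $(n_m,\mu_m)$ for each $m$. Then
$\Sigma(\mu_m)\to\Sigma(\P)$, and for every $t>0$,
\[
\mu_m\big[\|\mathbf f\|^2\mathbf 1\{\|\mathbf f\|>t\sqrt{n_m}\}\big]
\le k\,\P\big[\|\mathbf f\|^2\mathbf 1\{\|\mathbf f\|>t\sqrt{n_m}\}\big]\to0 .
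\]
Lemmas~\ref{lem:LF} and~\ref{lem:BL} give $\beta_S(\bG_{n_m}^{\mu_m})\to0$, a
contradiction.

Let $\Omega_n:=\{\Q_n\le k\P\}$. For $u\in L^1(\P)$ and bounded continuous $v$,
on $\Omega_n$,
\[
|\Q_nu-\P u|\le(k+1)\P|u-v|+|\Q_nv-\P v| .
\]
Such functions $v$ are dense in $L^1(\P)$, so weak consistency gives
$(\Q_nu-\P u)\mathbf 1_{\Omega_n}=o_{\P_\cO}(1)$. Taking $u=f_i$ and
$u=f_if_j$ shows that
$\{\Sigma(\Q_n)-\Sigma(\P)\}\mathbf 1_{\Omega_n}=o_{\P_\cO}(1)$. By
\eqref{eq:claim},
\[
\limsup_{n\to\infty}\P_\cO\{\beta_S(\tilde\bG_n)>\epsilon\}
\le\limsup_{n\to\infty}\P_\cO(\Omega_n^c).
\]
Let $k\to\infty$.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:donsker}}

\subsubsection{Proof of Theorem~\ref{thm:rev}}

\begin{proof}
Fix an integer $k\ge\max\{D,2\}$ and $\epsilon>0$. By Lemma~\ref{lem:bridge},
\eqref{eq:CAE2} and \eqref{eq:lower}, there is a $\delta\in(0,\epsilon)$ with
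$w_\delta(\bG_\P)\le\epsilon$ and
\[
\limsup_{n\to\infty}\P_\cO\{w_\delta(\tilde\bG_n)>\epsilon\}
<\liminf_{n\to\infty}\P_\cO(\P\le k\Q_n).
\]
So, for every large $n$, some realization of $\Q_n$ satisfies both
$\P\le k\Q_n$ and $w_\delta(\bG_n^{\Q_n})\le\epsilon$. Apply \eqref{eq:trunc}
with $\mu=\P$, with $\nu$ equal to this realization, and with
$\cA=\cF_\delta$. It gives $w_\delta(\bG_n^\P)\le2k\epsilon+\delta$.

Let $S$ be a $\delta$-net. The multivariate central limit theorem and
Lemma~\ref{lem:BL} give $\beta_S(\bG_n^\P)\to0$. Hence \eqref{eq:c} yields
$\limsup_n\beta(\bG_n^\P)\le(2k+2)\epsilon$. Since $\epsilon$ is arbitrary,
$\cF$ is $\P$-Donsker by Lemma~\ref{lem:BL}.
\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:GZ}}

\begin{proof}
If $\cF$ is $\P$-Donsker, Proposition~\ref{prop:fd} and
Theorem~\ref{thm:dom}(ii) supply the two conditions of Theorem~\ref{thm:char},
so \eqref{eq:CWC} holds. Conversely, \eqref{eq:CWC} implies \eqref{eq:CAE} by
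Theorem~\ref{thm:char}, and Theorem~\ref{thm:rev} applies.
\end{proof}

\section{Auxiliary lemmas}\label{app:aux}

Neither of these facts is used in the proof of Theorem~\ref{thm:char}.

\begin{lemma}[Bounded Lipschitz metric; Section~1.12 of \citealp{vdvw1996}]\label{lem:BL}
Let $Y$ be a separable Borel random element of a metric space $\mathbb D$. A
sequence $Y_n$ converges weakly to $Y$ if and only if
$\sup_{h\in\BL(\mathbb D)}|\E h(Y_n)-\E h(Y)|\to0$.
\end{lemma}

\begin{lemma}[Lindeberg--Feller; Proposition~2.27 of \citealp{vdv1998}]\label{lem:LF}
For each $m$, let $\xi_{m,1},\ldots,\xi_{m,n_m}$ be independent
square-integrable random vectors in $\bR^d$. Suppose that
$\sum_i\operatorname{Cov}(\xi_{m,i})\to\Sigma$ and that
$\sum_i\E[\|\xi_{m,i}\|^2\mathbf 1\{\|\xi_{m,i}\|>t\}]\to0$ for every $t>0$.
Then $\sum_i(\xi_{m,i}-\E\xi_{m,i})$ converges weakly to $\mathrm N(0,\Sigma)$.
\end{lemma}

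\end{document}
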